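\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\la{\lambda}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}

\begin{document}

\title[Period doubling for symplectic maps]{Period doubling universality and rigidity for symplectic maps in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Period doubling in area-preserving maps of the plane is governed by the renormalization fixed point of Eckmann, Koch and Wittwer. Whether this universality persists in symplectic maps with more degrees of freedom has been studied numerically since the 1980s.

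We prove that it does for reversible analytic maps. In every dimension, renormalization takes an open set of one-parameter families to the planar universal family, with parameter scaling $\delta=8.721\ldots$. The period doubling Cantor sets of maps near the fixed point are $C^{1+\alpha}$ conjugate to the planar one.

For four-dimensional maps with an invariant plane we construct a second hyperbolic fixed point. Its unstable eigenvalues are $\delta$ and exactly $4$. The proofs use the published planar estimates and need no further computer assistance.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Period doubling bifurcations of unimodal maps accumulate according to universal scaling laws, found by Feigenbaum \cite{Fei} and by Coullet and Tresser \cite{TC}. These laws express the hyperbolicity of a renormalization fixed point. For dissipative systems, the passage to higher dimensions was made by Collet, Eckmann and Koch \cite{CEK}. They viewed the one-dimensional fixed point as a degenerate map of $\R^n$ and showed that the new unstable directions come from changes of coordinates. Universality therefore holds for an open set of families in every dimension. Rigidity is lost: the period doubling Cantor sets of strongly dissipative H\'enon-like maps are in general not smoothly conjugate \cite{dCLM}.

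Area-preserving maps of the plane form a different universality class, with constants
$$\delta=8.721\ldots,\qquad \la=-0.2488\ldots,\qquad \mu=0.0611\ldots.$$
Eckmann, Koch and Wittwer \cite{EKW} proved that the corresponding fixed point exists and is hyperbolic. Gaidashev and Johnson \cite{GJ} sharpened the bound on its stable spectrum, and Gaidashev, Johnson and Martens \cite{GJM} deduced that the Cantor sets in this class are rigid.

It has been asked repeatedly whether these results carry over to conservative maps of higher dimension; see \cite{MSH,MH,MG,Kim1}. These studies, which are numerical or use an approximate renormalization, concern four-dimensional maps with an invariant plane. They find two parameter scalings. The first is always $\delta$, and one of the values reported for the second is $4.000$; see \cite{Kim2}. To our knowledge there has been no rigorous result beyond dimension two. We prove the following statements, made precise in Section \ref{results}.

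\medskip

\noindent{\bf Universality.} {\it In every dimension there is an open set of one-parameter families of reversible analytic symplectic maps whose renormalizations, with the parameter rescaled by $\delta^n$, converge to the planar universal family.}

\medskip

\noindent{\bf Rigidity.} {\it The period doubling Cantor set of a map in the local stable manifold is the image of the planar one under a $C^{1+\alpha}$ embedding which conjugates the dynamics.}

\medskip

\noindent{\bf A second constant.} {\it Renormalization of four-dimensional maps with an invariant plane has a hyperbolic fixed point with exactly two unstable eigenvalues, $\delta$ and $4$.}

\medskip

The first two statements assume no invariant surface and no symmetry other than reversibility. They also hold with infinitely many degrees of freedom.

We renormalize generating functions. The linearized operator is then a transfer operator, graded by the degree in the normal variables. As in \cite{CEK}, the unstable eigenvalues created by the coupling come from changes of coordinates. Rigidity requires more, namely a stable spectral radius below about $0.24$, and the coupling creates eigenvalues of modulus close to $0.5$. Following the device of \cite{GJ}, we build nonlinear changes of coordinates into the operator. This removes all the slow eigenvalues and brings the radius below $0.126$ in every dimension.

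Our results are local, and concern open sets of families rather than particular models. As in the plane, a scaling law for bifurcation values requires that the planar universal family cross the bifurcation in question transversally. We do not verify this planar property. Corollary \ref{bif} shows that no further condition is needed in higher dimensions.

\section{Renormalization for reversible symplectic maps}\label{prelim}

Let $E$ be a real Hilbert space, possibly finite dimensional, and let $\langle\cdot,\cdot\rangle$ be the complex bilinear extension of its inner product to $E_\C$. We write $q=(x,Z)$ and $q'=(y,W)$ for points of $\C\times E_\C$.

An \emph{action} is a holomorphic function with $h(q,q')=h(q',q)$, considered up to an additive constant. If $h$ is real and $\partial_1\partial_2h$ is invertible, then
$$\big(q,-\partial_1h(q,q')\big)\mapsto\big(q',\partial_2h(q,q')\big)$$
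is a symplectic map, reversed by $(q,u)\mapsto(q,-u)$. For $E=\R^m$ it acts in $\R^{2+2m}$. Its orbits correspond to the solutions of
\begin{equation}\label{EL}
\partial_2h(q_{k-1},q_k)+\partial_1h(q_k,q_{k+1})=0,
\end{equation}
and the pairs $(q_k,q_{k+1})$ are local coordinates on phase space. We call solutions of (\ref{EL}) orbits even when $\partial_1\partial_2h$ is degenerate. The second iterate is generated by
\begin{equation}\label{mid}
h^{(2)}(q,q')=h(q,p)+h(p,q'),\qquad \partial_2h(q,p)+\partial_1h(p,q')=0,
\end{equation}
where the second equation defines the \emph{midpoint} $p$. Actions with $E=\{0\}$ are called \emph{planar} and are denoted by $S$.

We use the planar fixed point of \cite{EKW} in the form obtained in \cite{GJ}, where the results are written in terms of $\partial_2S$.

\begin{oldthm}[\cite{GJ}]\label{A}
Let $D=\{|x|<1.75\}$. There are a real planar action $S_*$, holomorphic near $\overline{D^2}$, and numbers
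$$\la\in(-0.24888,-0.24887),\quad \mu\in(0.061110,0.061111),\quad \delta\in(8.720,8.723),$$
with the following properties.

\noindent i) $S_*$ is a fixed point of an analytic operator
$$\cP[S](x,y)=\kappa_S^{-1}S^{(2)}\big(\xi_S(x),\xi_S(y)\big).$$
The number $\kappa_S$ and the quadratic polynomial $\xi_S$, with $\xi_S(0)=0$, are fixed by normalization conditions on $S^{(2)}$ and are real for real $S$. At the fixed point, $\kappa_{S_*}=\la\mu$ and $\xi_{S_*}(x)=\la x+t\la^2x^2$ with $|t|<10^{-11}$. Moreover $\partial_1S_*(0,1)=0$ and $\partial_1\partial_2S_*(0,1)=1$.

\noindent ii) The midpoint $z(x,y)$ of $\xi_{S_*}(x)$ and $\xi_{S_*}(y)$ is a nondegenerate solution of (\ref{mid}). It is symmetric, holomorphic near $\overline{D^2}$, and satisfies $|z|<1.64$.

\noindent iii) $D\cP[S_*]$ is compact and has simple eigenvalues $\delta$ and $1/\la$. The rest of its spectrum has modulus less than $0.1259$.
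\end{oldthm}

We let $\cP$ act on bounded holomorphic actions on $D^2$. This does not change the nonzero spectrum, because $D\cP[S_*]$ takes values in functions holomorphic near $\overline{D^2}$.

The polynomial $\xi_{S_*}$ maps $\{|x|<2\}$ univalently into itself, so its Koenigs coordinate is univalent there. \emph{From now on we use this coordinate, keeping the same notation.} Thus $D$ is a smooth Jordan domain, $\la\overline D\subset D$, and $\xi_{S_*}(x)=\la x$. The maps $\xi_S$ are holomorphic near $\overline D$ and fix $0$. The maps
$$\psi_0(x,y)=(\la x,z(x,y)),\qquad \psi_1(x,y)=(z(x,y),\la y)$$
send $D^2$ into a compact subset of itself, and
\begin{equation}\label{fp}
S_*\circ\psi_0+S_*\circ\psi_1=\la\mu S_*+{\rm const}.
\end{equation}
They contract the Kobayashi metric of $D^2$ uniformly. For a word $w=w_0\ldots w_{n-1}$ put $\psi_w=\psi_{w_0}\circ\cdots\circ\psi_{w_{n-1}}$. For an infinite word, the sets $\psi_{w|n}(D^2)$ shrink to a point $\pi_*(w)$. Let $\cC_*\subset\R^2$ be the set of these points.

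\begin{oldthm}[\cite{GJM}, Sections 2 and 3]\label{B}
The map $\pi_*:\{0,1\}^{\mathbb N}\to\cC_*$ is a homeomorphism which conjugates the adding machine $w\mapsto w+1$ to the dynamics of $S_*$. On $\cC_*$ one has $\partial_1\partial_2S_*\ne0$ and $\|D\psi_w\|\le C\,(0.249)^{|w|}$.
\end{oldthm}

In \cite{GJM} this is stated in the coordinates $(x,u)$, which are equivalent to $(x,y)$ near $\cC_*$ by the twist condition.

\section{Statement of main results}\label{results}

Fix $r>0$ and a bounded, invertible, symmetric operator $Q$ on $E$. Let $\Omega=D\times\{\|Z\|<r\}$, and let $\cH$ be the Banach space of bounded actions on $\Omega^2$. Put
$$h_*=S_*+T_Q,\qquad T_Q(Z,W)=\tfrac12\langle QZ,Z\rangle+\tfrac12\langle QW,W\rangle,\qquad \gamma^2=\la\mu .$$
Since $\la\mu<0$, the number $\gamma$ is imaginary. This only records that renormalization reverses the sign of the action; see Lemma \ref{real}.

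\begin{definition}\label{defR}
Let $X=(\alpha,l,\varphi,M)$, where $\alpha\in\C$, $l\in E_\C$, $\varphi$ is an $E_\C$-valued polynomial of degree at most two, and $M$ is an operator-valued polynomial of degree at most one with $QM(x)$ symmetric. For $h\in\cH$ and $S=h|_{Z=W=0}$, set
\begin{gather*}
\Gamma_{h,X}(x,Z)=\Big(\xi_S\big(x+\alpha+\langle l,Z\rangle\big),\ \gamma\big(Z+\varphi(x)+M(x)Z\big)\Big),\\
\Phi(h,X)(q,q')=\kappa_S^{-1}h^{(2)}\big(\Gamma_{h,X}(q),\Gamma_{h,X}(q')\big).
\end{gather*}
The renormalization of $h$ is $\cR[h]=\Phi(h,X(h))$, where $X(h)$ is determined by the normalization (\ref{norm}) below. For $E=\{0\}$ we denote this operator by $\cR_0$.
\end{definition}

We call a quadratic action
$$T(Z,W)=\tfrac12\langle AZ,Z\rangle-\langle BZ,W\rangle+\tfrac12\langle AW,W\rangle$$
\emph{hyperbolic} if $A$ and $B$ are bounded symmetric operators on $E$, $A$ is invertible, and $A^{-1}B$ has no real spectrum outside $(-1,1)$. For invertible $B$, the last condition says that the linear symplectic map generated by $T$ has no spectrum on the unit circle. Complex saddles are allowed.

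\begin{mainthm}
\emph{(Hyperbolicity, universality and rigidity)}
\begin{itemize}
\item[$i)$] For all $E$, $Q$ and $r$, the operator $\cR$ is holomorphic near $h_*$ and fixes $h_*$. Its derivative $D\cR[h_*]$ has the simple eigenvalue $\delta$, and the rest of the spectrum has modulus less than $0.126$. The local unstable manifold is $\{U_b+T_Q\}$, where $U_b$ is a curve of planar actions with $U_0=S_*$ and $\cR_0[U_b]=U_{\delta b}$.

\smallskip
\item[$ii)$] Let $S_a$ be a real analytic curve of planar actions which crosses the local stable manifold of $\cR_0$ transversally at $a=0$, for example $U_a$. Let $T$ be hyperbolic. There are $Q$ and $r$ such that, for every real analytic family of actions $h_a$ sufficiently close to $S_a+T$, there are real numbers $a_\infty$ and $c\ne0$ with
$$\lim_{n\to\infty}\cR^n\big[h_{a_\infty+cb\delta^{-n}}\big]=U_b+T_Q\quad\text{in }\cH,$$
uniformly for small $b$.

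\smallskip
\item[$iii)$] Every real $h$ in the local stable manifold of $h_*$ has an invariant Cantor set $\cC_h\subset(\R\times E)^2$ carrying the adding machine. There is a $C^{1+0.15}$ embedding $H:\R^2\to(\R\times E)^2$ which maps $\cC_*$ onto $\cC_h$ and conjugates the dynamics.
\end{itemize}
\end{mainthm}

In part $ii)$, closeness means uniform closeness on a fixed complex neighborhood of $\{0\}\times D^2\times\{Z=W=0\}$ of product form. Finitely many initial renormalizations use a simpler normalization, described in Section \ref{univ}. On the stable manifold the changes $\Gamma$ converge to $(x,Z)\mapsto(\la x,\gamma Z)$. So every normal coordinate scales with the same universal factor $|\la\mu|^{1/2}=0.1233\ldots$.

\begin{corollary}\label{bif}
Suppose that, at a real $b_1\neq 0$, the action $U_{b_1}$ has a real orbit of period $j$ along which $\partial_1\partial_2U_{b_1}\ne0$, and that the trace $\tau(b)$ of its monodromy satisfies $\tau(b_1)=-2$ and $\tau'(b_1)\ne0$. Let $h_a$ be as in part $ii)$. Then for large $n$ there is a real $a_n$ at which $h_{a_n}$ has a $2^nj$-periodic orbit with multiplier $-1$, and
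$$\delta^n(a_n-a_\infty)\to cb_1,\qquad\text{hence}\qquad \frac{a_n-a_{n-1}}{a_{n+1}-a_n}\to\delta .$$
\end{corollary}

For the second fixed point take $E=\R$. Let $\cH_0\subset\cH$ consist of the actions with no terms linear in $(Z,W)$. These have an invariant plane $Z=0$, and include all actions which are even in $(Z,W)$. Put
$$T_w(Z,W)=\tfrac12(W-Z)^2-\tfrac12\tan^2\!\big(\sqrt w/2\big)(Z+W)^2 .$$
This generates a linear map with trace $2\cos\sqrt w$. Define $\hat\cR$ on $\cH_0$ as in Definition \ref{defR}, with $\gamma^2=2\la\mu$, $l=0$, $\varphi=0$ and constant $M$. Its normalization is given in Section \ref{plane}.

\begin{theorem}\label{four}
i) $\hat\cR$ is holomorphic near its fixed point $S_*+T_0$. The derivative there has simple eigenvalues $\delta$ and $4$, and the rest of the spectrum has modulus less than $0.7$. The local unstable manifold is $\{U_b+T_w\}$, and $\hat\cR[U_b+T_w]=U_{\delta b}+T_{4w}$.

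ii) Let $h_{a,e}\in\cH_0$ be a real analytic family sufficiently close to $U_a+T_e$. Its planar part lies in the stable manifold of $\cR_0$ along an analytic curve $a=a(e)$. There are real $e_\infty$ and $c\ne0$ such that, along this curve,
$$\hat\cR^n\big[h_{a(e),e}\big]\Big|_{e=e_\infty+cw4^{-n}}\to S_*+T_w$$
uniformly for small $w$.

iii) Let $O$ be a $j$-periodic orbit of $S_*$ without multiplier $1$. For large $n$ it gives a $2^nj$-periodic orbit of $h_{a(e),e}$ in the invariant plane. The trace $\Delta_n(e)$ of the normal monodromy of this orbit satisfies
$$\Delta_n(e_\infty+cw4^{-n})\to2\cos(j\sqrt w)$$
locally uniformly in $w\in\C$.
\end{theorem}

One may take for $O$ the hyperbolic fixed point found in \cite{GJ1}. Then, for every $\vartheta\in(0,\pi)$, the orbit of period $2^n$ has normal multipliers $\exp(\pm i\vartheta)$ at a parameter $e_\infty+(c\vartheta^2+o(1))4^{-n}$.

\section{The transfer operator and changes of coordinates}

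For bounded holomorphic $g$ on $D^2$ put
$$Lg=g\circ\psi_0+g\circ\psi_1 .$$
The operator $L$ is compact and preserves symmetric and antisymmetric functions. We collect here the planar facts that control the normal directions.

\begin{lemma}\label{contr}
For every $\theta>0.249$ one has $\|D\psi_w\|\le C\theta^{|w|}$ on $D^2$. The spectral radius of $L$ on antisymmetric functions is at most $1/2$.
\end{lemma}

\begin{proof}
By Theorem \ref{B} there is $N$ such that $\|D\psi_w\|<\theta^N$ on a complex neighborhood of $\cC_*$ whenever $|w|=N$. All sufficiently long words map $D^2$ into this neighborhood, and the chain rule gives the first claim. Taking $\theta=1/4$, we see that the oscillation of $L^ng$ is at most $C2^n4^{-n}\|g\|$. If $g$ is antisymmetric, then $L^ng$ vanishes on the diagonal, and the second claim follows.
\end{proof}

Let $V=\partial_1S_*$. Differentiating (\ref{fp}) and using (\ref{mid}) gives
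\begin{equation}\label{V}
V\circ\psi_0=\mu V,\qquad \partial_2S_*\circ\psi_1=\mu\,\partial_2S_* .
\end{equation}
Let $o=(0,y_0)$ be the fixed point of $\psi_0$.

\begin{lemma}\label{chart}
The functions $(x,V)$ are local coordinates centered at $o$. In these coordinates $\psi_0={\rm diag}(\la,\mu)$.
\end{lemma}

\begin{proof}
By (\ref{V}), $V(o)=0$, and it remains to show that $\partial_2V(o)\ne0$. By Theorem \ref{A}, $V(0,\cdot)$ has a simple zero $y_1$. The points $\psi_0^n(0,y_1)$ are zeros of $V(0,\cdot)$ converging to $o$, so they equal $o$ for large $n$. Now differentiate $V(\psi_0^n(0,y))=\mu^nV(0,y)$ at $y_1$.
\end{proof}

An infinitesimal change $x\mapsto x+\epsilon\sigma(x)$ alters $S_*$ in the direction
$$v_\sigma=\sigma(x)\,\partial_1S_*+\sigma(y)\,\partial_2S_* .$$
Let $K=L/(\la\mu)$, acting on symmetric functions modulo constants. By (\ref{mid}), (\ref{fp}) and (\ref{V}),
\begin{equation}\label{Kv}
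KS_*=S_*,\qquad Kv_\sigma=v_{\tilde\sigma},\qquad\tilde\sigma(x)=\la^{-1}\sigma(\la x).
\end{equation}
Let $\ell$ be an eigenfunctional of $D\cP[S_*]$ for the eigenvalue $1/\la$.

\begin{lemma}\label{transl}
On symmetric functions modulo constants, the spectral radius of $L$ is at most $|\la\mu|\delta<0.133$. Moreover $\ell(v_1)\ne0$.
\end{lemma}

\begin{proof}
The midpoint is a critical point, so its variation does not contribute to $D\cP[S_*]$. Hence $D\cP[S_*]-K$ comes only from the variations of $\kappa_S$ and $\xi_S$. Its range is spanned by $S_*$ and vectors $v_\sigma$ with $\sigma(0)=0$. By (\ref{Kv}), each such vector $v$ has a bounded $K$-orbit.

Let $Y$ be the spectral subspace of $K^*$ for the eigenvalues of modulus greater than $1$. For $\phi\in Y$ we get $\phi(v)=((K^*)^{-n}\phi)(K^nv)\to0$. So $K^*$ and $D\cP[S_*]^*$ agree on $Y$. By Theorem \ref{A}, the eigenvalues of $K^*|_Y$ are simple and belong to $\{\delta,1/\la\}$. This proves the first claim.

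We have $Kv_1=\la^{-1}v_1$. If $v_1$ is not constant, then $1/\la$ is a simple eigenvalue of $K$ with eigenfunctional $\ell$, and $\ell(v_1)\ne0$.

Suppose that $v_1$ is constant, and let $\partial=\partial_x+\partial_y$. Then $\partial_1^2S_*=\partial_2^2S_*=-\partial_1\partial_2S_*$. Applying $\partial$ to the midpoint equation and using its nondegeneracy gives $\partial z=\la$. Hence $\partial L=\la L\partial$, and $\partial L^n(x+y)=2(2\la)^n$. Since $2|\la|>0.133$, this contradicts the first claim.
\end{proof}

We normalize $\ell$ by $\ell(v_1)=1$.

\section{Spectrum of the linearized renormalization}\label{spec}

Let $g\in\cH$. We decompose it by degree in $(Z,W)$ as $g=g_0+g_1+g_2+g_3$, where $g_3$ vanishes to third order and
\begin{align*}
g_1&=\langle F(x,y),Z\rangle+\langle F(y,x),W\rangle,\\
g_2&=\langle G(x,y)Z,Z\rangle+\langle N(x,y)Z,W\rangle+\langle G(y,x)W,W\rangle,
\end{align*}
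with $G$ symmetric-operator valued. By Cauchy's estimates this is a direct sum of closed subspaces. Put
\begin{gather*}
\Psi_0(q,q')=(\la x,\gamma Z;\,z,0),\qquad\Psi_1(q,q')=(z,0;\,\la y,\gamma W),\\
\cA g=(\la\mu)^{-1}(g\circ\Psi_0+g\circ\Psi_1).
\end{gather*}
The operator $\cA$ preserves the decomposition.

\begin{lemma}\label{Phi}
$\Phi$ is holomorphic near $(h_*,0)$, and $\Phi(h_*,0)=h_*$. At this point
\begin{align*}
D_h\Phi\,g&=D\cP[S_*]g_0+\cA(g_1+g_2+g_3)+k(g_0)T_Q,\\
D_X\Phi\,X&=\alpha v_1+u_X(q,q')+u_X(q',q),
\end{align*}
where $k$ is a linear functional and
$$u_X(q,q')=V(x,y)\langle l,Z\rangle+\langle Q\varphi(x),Z\rangle+\langle QM(x)Z,Z\rangle.$$
\end{lemma}

\begin{proof}
Regard the midpoint of $\Gamma_{h,X}(q)$ and $\Gamma_{h,X}(q')$ as an unknown bounded holomorphic map $p:\Omega^2\to\C\times E_\C$. At $(h_*,0)$ a solution is $p=(z,0)$. Its range and the range of $\Gamma_{h_*,0}$ lie at a positive distance from $\partial\Omega$. So the midpoint equation is holomorphic in $(h,X,p)$ for the supremum norms.

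Its derivative in $p$ is multiplication by a block diagonal operator with blocks $\partial_2^2S_*\circ\psi_0+\partial_1^2S_*\circ\psi_1$ and $2Q$. This is invertible by Theorem \ref{A}. The implicit function theorem gives $p$ holomorphically in $(h,X)$, and $p$ is symmetric by uniqueness.

The identity $\Phi(h_*,0)=h_*$ follows from (\ref{fp}) and $\gamma^2=\la\mu$. The variation of $p$ does not contribute to the derivatives. This gives the first formula, where $k(g_0)T_Q$ comes from the variation of $\kappa_S$. The second follows by differentiating $h_*$ along the change of variables given by $X$.
\end{proof}

Expand functions on $D^2$ at $o$ in the coordinates $(x,V)$ of Lemma \ref{chart}. Let $j_1$ retain the terms $1,x,x^2,V$, and let $j_2$ retain the terms $1,x$. Define a bounded projection $\Pi$ on $\cH$ by
$$g_0\mapsto\ell(g_0)v_1,\qquad F\mapsto j_1F,\qquad (G,N)\mapsto(j_2G,0),\qquad g_3\mapsto0 .$$
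By Lemma \ref{Phi}, $D_X\Phi$ is an isomorphism onto the range $\cG$ of $\Pi$. Hence the equation
\begin{equation}\label{norm}
\Pi\big(\Phi(h,X)-h_*\big)=0
\end{equation}
has a unique small solution $X(h)$, holomorphic near $h_*$. This completes Definition \ref{defR}, and
$$D\cR[h_*]=(1-\Pi)D_h\Phi .$$

\begin{prop}\label{spectrum}
$D\cR[h_*]$ has the simple eigenvalue $\delta$. The rest of its spectrum has modulus less than $0.126$.
\end{prop}

\begin{proof}
Since $T_Q\in\cG$, the operator is block diagonal for the decomposition by degree.

\medskip\noindent{\it Degree $0$.} The block takes values in $\ker\ell$ and equals $D\cP[S_*]$ there. By Theorem \ref{A}, it has the simple eigenvalue $\delta$, and the rest of its spectrum has modulus less than $0.1259$.

\medskip\noindent{\it Degree $1$.} The block is $F\mapsto\gamma^{-1}(1-j_1)(F\circ\psi_0)$. By Lemma \ref{chart}, $j_1$ commutes with composition by $\psi_0$. If $j_1F=0$, then $\|F\|^{-1}F=O(|x|^3+|xV|+|V|^2)$ near $o$. Since $\psi_0^n\to o$ uniformly and $|\la|^3>|\la\mu|>\mu^2$, we get $\|F\circ\psi_0^n\|\le C|\la|^{3n}\|F\|$. The spectral radius is at most
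$$|\la|^3/|\la\mu|^{1/2}<0.1251 .$$

\medskip\noindent{\it Degree $2$.} The block is $(G,N)\mapsto((1-j_2)(G\circ\psi_0),0)$. In the same way, its spectral radius is at most $\max(\la^2,\mu)<0.062$.

\medskip\noindent{\it Higher degrees.} A composition which contains both $\Psi_0$ and $\Psi_1$ takes values in $\{Z=W=0\}$. Hence
$$\cA^ng_3=(\la\mu)^{-n}(g_3\circ\Psi_0^n+g_3\circ\Psi_1^n).$$
By the Schwarz lemma, its norm is at most $2|\la\mu|^{-n}|\gamma|^{3n}\|g_3\|=2|\gamma|^n\|g_3\|$, and $|\gamma|<0.1234$.
\end{proof}

The degree one terms $1$ and $x$ would give the unstable eigenvalues $1/\gamma$ and $\la/\gamma$. The terms $x^2$ and $V$ would give $\la^2/\gamma$ and $\mu/\gamma$, both of modulus close to $1/2$. These two are removed only for the sake of rigidity.

\begin{lemma}\label{real}
i) Let $h=S+T$ be near $h_*$, with $T$ quadratic with constant coefficients and mixed term $-\langle BZ,W\rangle$. Then $\cR[h]=\cR_0[S]+T_Q-\langle B'Z,W\rangle$, where $\|B'\|\le C\|B\|^2$.

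ii) $\cR^2$ commutes with complex conjugation. If $h$ is real, then $\cR^n[h]$ is real on $(\R\times i^nE)^2$. Moreover, its change $\Gamma$ and its midpoint send real arguments, with $Z,W\in i^{n+1}E$, to $\R\times i^nE$.
\end{lemma}

\begin{proof}
$i)$ Look for a solution of (\ref{norm}) with $l=0$, $\varphi=0$ and $M$ constant. Then $\Phi(h,X)$ is again a sum of a planar and a quadratic action. The number $\alpha$ is fixed by the planar condition, and $M$ by the condition that the coefficient of $Z^2$ be $Q/2$. By uniqueness this is $X(h)$. The normal midpoint is linear in $B$, so the new mixed term is quadratic in $B$.

$ii)$ Let $J$ be complex conjugation of actions, and let $I$ be the substitution $(Z,W)\mapsto(-Z,-W)$. The projection $\Pi$ commutes with both, and $\bar\gamma=-\gamma$. Uniqueness of the midpoint and of $X(h)$ gives $\cR I=I\cR$ and $J\cR=\cR IJ$, together with the corresponding symmetries of $\Gamma$ and $p$. All the claims follow.
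\end{proof}

\section{Universality. Proof of parts $i)$ and $ii)$ of the Main Theorem}\label{univ}

The following is a version of the scaling argument of Collet, Eckmann and Lanford \cite{CEL}.

\begin{lemma}\label{scaling}
Let $R$ be holomorphic near its fixed point $0$ in a complex Banach space. Suppose that $DR(0)$ has a simple eigenvalue $\delta>1$ with eigenvector $u$, and that the rest of the spectrum lies in the open unit disk. Then there is a unique holomorphic germ $U$ with
$$U(0)=0,\qquad U'(0)=u,\qquad R(U(b))=U(\delta b).$$
If a holomorphic curve $f$ crosses the local stable manifold transversally at $f(0)$, then $R^nf(cb\delta^{-n})\to U(b)$ for some $c\ne0$, uniformly for small $b$.
\end{lemma}

\begin{proof}
Choose a norm with $\|DR(0)\|=\delta$. Let $f(0)$ lie in the local stable manifold and put $x_k=R^kf(0)$, so that $\sum\|x_k\|<\infty$. The numbers $d_k=\|R^kf(b\delta^{-n})-x_k\|$ satisfy
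$$d_{k+1}\le\delta\,(1+C\|x_k\|+Cd_k)\,d_k .$$
By induction, $d_k\le C'|b|\delta^{k-n}$ for $k\le n$ and $|b|\le b_0$, where $C'$ and $b_0$ do not depend on $n$. So the curves $f_n(b)=R^nf(b\delta^{-n})$ are uniformly bounded on $|b|\le b_0$, and $f_{n+1}(\delta b)=R(f_n(b))$.

Consider their Taylor coefficients $f_{n,j}$. We have $f_{n,0}=x_n\to0$ and $f_{n+1,1}=\delta^{-1}DR(x_n)f_{n,1}$. The powers of $\delta^{-1}DR(0)$ converge to the spectral projection onto $u$, and $DR(x_n)-DR(0)$ is summable. Hence $f_{n,1}\to\beta u$, where $\beta$ is a linear functional of $f'(0)$. This functional is close to the coordinate along $u$, and it vanishes on the tangent space of the stable manifold. So $\beta\ne0$ exactly when $f$ is transversal.

For $j\ge2$, the coefficient $f_{n+1,j}$ equals $\delta^{-j}DR(x_n)f_{n,j}$ plus a polynomial in the lower coefficients. The linear part is a uniform contraction for large $n$. By induction on $j$, all coefficients converge, and their limits are determined by $\beta$. Thus $f_n$ converges uniformly on smaller disks to a solution of the functional equation, and this solution is determined by its first coefficient. The curve $f(b)=bu$ gives $U$. In general the limit is $U(\beta b)$, and we take $c=1/\beta$.
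\end{proof}

\noindent{\it Proof of part $i)$.} Apply Proposition \ref{spectrum}, and let $U_b$ be the curve of Lemma \ref{scaling} for $\cR_0$ and a real eigenvector. By Lemma \ref{real}, $\cR[U_b+T_Q]=U_{\delta b}+T_Q$. So this curve is the local unstable manifold. \qed

\medskip

\noindent{\it Proof of part $ii)$.}

\medskip\noindent{\it Step 1).} Let $T$ be hyperbolic and $P=A^{-1}B$. The midpoint for $T$ is $\frac12P(Z+W)$. So $T^{(2)}$ is quadratic, with
$$A_1=A\big(1-\tfrac12P^2\big),\qquad P_1=P^2(2-P^2)^{-1}.$$
Every point of the spectrum of $P$ equals $2\omega/(1+\omega^2)$ for a unique $|\omega|<1$, which depends holomorphically on the point. Passing from $P$ to $P_1$ replaces $\omega$ by $\omega^2$. By the holomorphic functional calculus, all iterates $(A_k,P_k)$ are defined and $\|P_k\|\to0$ superexponentially. Hence $A_k$ converges to an invertible symmetric operator.

\medskip\noindent{\it Step 2).} For the initial renormalizations we use $\Phi(h,X)$ with $X=(\alpha,0,0,0)$, where $\alpha$ is the translation that $\cR_0$ assigns to $h|_{Z=W=0}$. This operator sends
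$$S+T\mapsto\cR_0[S]+(\la\mu/\kappa_S)\,T^{(2)} .$$
By the proof of Lemma \ref{Phi}, it is holomorphic near $S+T$, provided the new radius $r'$ satisfies $r'|\gamma|\max(1,\|P\|)<r$. The radius has to be reduced only finitely many times, since $P_k\to0$. This fixes $r$.

Along the orbit of $S_0$, the factors $\la\mu/\kappa_S$ tend to $1$ exponentially. So the iterates of $S_0+T$ converge to $S_*+T_Q$ for some real invertible symmetric $Q$. We stop after an even number $k$ of steps, large enough that we are well inside the domain of $\cR$.

\medskip\noindent{\it Step 3).} Let $f(a)$ be the image of $S_a+T$ after these $k$ steps. By Lemma \ref{real}, the planar part of $\cR^n[f(a)]$ is $\cR_0^{n+k}[S_a]$, and $\cR^n[f(0)]\to h_*$. The planar part of $\delta^{-n}\partial_a\cR^n[f(a)]|_{a=0}$ has a nonzero limit, because $S_a$ is transversal. So $f$ crosses the local stable manifold of $h_*$ transversally.

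This manifold is a holomorphic hypersurface, and the first $k$ steps are continuous. Hence the image of every nearby family $h_a$ crosses it transversally at a unique small $a_\infty$. Lemma \ref{scaling} gives the required limit, with $\delta^k$ absorbed into $c$. For a real family, $a_\infty$ and $c$ are real, by uniqueness and Lemma \ref{real} applied to even $n$. \qed

\begin{proof}[Proof of Corollary \ref{bif}]
Since $\cR_0[U_b]=U_{\delta b}$, we may replace $(b_1,j)$ by $(b_1\delta^{-k},2^kj)$. So we may assume that $b_1$ is small.

Linearize (\ref{EL}) for $U_b+T_Q$ along the orbit, with periodic or antiperiodic boundary conditions. The result is the direct sum of a planar $j\times j$ matrix $J^\pm(b)$ and $j$ copies of $2Q$. By Hill's formula, $\det J^\pm(b)$ is a nonvanishing multiple of $\tau(b)\mp2$. In particular $J^+(b_1)$ is invertible. So the orbit persists for $\cR^n[h_{a_\infty+cb\delta^{-n}}]$, for large $n$ and $b$ near $b_1$.

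The normal block of the perturbed antiperiodic operator is invertible. The operator therefore has a kernel exactly when the determinant of its $j\times j$ Schur complement vanishes. This determinant is holomorphic in $b$, real for real $b$, and converges to $\det J^-(b)$. It has a simple real zero $b_n\to b_1$.

Put $a_n=a_\infty+cb_n\delta^{-n}$. Applying the changes $\Gamma$ and inserting midpoints $n$ times, we obtain a $2^nj$-periodic orbit of $h_{a_n}$ with a nonzero antiperiodic solution of its linearized equation.
\end{proof}

\section{Rigidity. Proof of part $iii)$ of the Main Theorem}

We use approximate conjugacies as in \cite{GJM}. Put $\theta=1/4$ and $\nu=0.126$. Let $h$ be real and in the local stable manifold, with $\epsilon=\|h-h_*\|$ small. By Proposition \ref{spectrum}, the actions $h_n=\cR^n[h]$ satisfy $\|h_n-h_*\|\le C\epsilon\nu^n$. Let $\Gamma_n$ and $p_n$ be the change of variables and the midpoint used to renormalize $h_n$. Define maps of $\Omega^2$ into itself by
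$$\Psi_0^n(q,q')=(\Gamma_n(q),p_n(q,q')),\qquad\Psi_1^n(q,q')=(p_n(q,q'),\Gamma_n(q')).$$
They depend holomorphically on $h_n$, so
\begin{equation}\label{close}
\|\Psi_i^n-\Psi_i\|\le C\epsilon\nu^n .
\end{equation}
For a word $w$ of length $n$ write $\Psi^h_w=\Psi^0_{w_0}\circ\cdots\circ\Psi^{n-1}_{w_{n-1}}$.

\medskip\noindent{\it Step 1). The Cantor set.} Choose a smooth Jordan domain $D'\Subset D$ which contains $\la\overline D$ and $z(\overline{D^2})$, and put $\Omega'=(D'\times\{\|Z\|<r/2\})^2$. By Lemma \ref{contr} and $|\gamma|<\theta$, there is $N$ such that every composition of $N$ of the maps $\Psi_0,\Psi_1$ has derivative of norm at most $\theta^N/2$. By (\ref{close}) and Cauchy's estimates, for small $\epsilon$,
\begin{equation}\label{Dh}
\|D\Psi^h_w\|\le C\theta^{|w|}\quad\text{on }\Omega' .
\end{equation}
So for an infinite word $w$ the sets $\Psi^h_{w|n}(\Omega')$ shrink to a point $\pi_h(w)$. This point is continuous in $w$, and real by Lemma \ref{real}. Let $\cC_h$ be the image of $\pi_h$.

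Call $(q,q')$ and $(q',q'')$ \emph{consecutive} for an action if (\ref{EL}) holds at $q'$. By the midpoint equation, $\Psi_0^n(\zeta)$ and $\Psi_1^n(\zeta)$ are consecutive for $h_n$. If $\zeta$ and $\zeta'$ are consecutive for $h_{n+1}$, then $\Psi_1^n(\zeta)$ and $\Psi_0^n(\zeta')$ are consecutive for $h_n$, because $D\Gamma_n$ is invertible. By induction on the number of leading ones in $w$, the points $\pi_h(w)$ and $\pi_h(w+1)$ are consecutive for $h$. The case $w=111\ldots$ follows by continuity.

\medskip\noindent{\it Step 2). The planar pieces.} The form $dx\wedge dV=\partial_1\partial_2S_*\,dx\wedge dy$ is multiplied by $\la\mu$ under pullback by $\psi_0$, by (\ref{V}). By symmetry the same holds for $\psi_1$. So Theorem \ref{B} gives a relatively compact real neighborhood $\cO'$ of $\cC_*$ with two properties. The function $\partial_1\partial_2S_*$ is bounded away from zero on $\cO'$, and $\psi_0,\psi_1$ are diffeomorphisms of $\cO'$ with disjoint images.

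Let $\cO$ be the set of $\zeta\in\cO'$ with $\psi_w(\zeta)\in\cO'$ for all $w$. Only finitely many words impose a condition, so $\cO$ is open. It contains $\cC_*$ and is forward invariant. For $|w|=n$, the maps $\psi_w$ are diffeomorphisms of $\cO$ with pairwise disjoint images, and their Jacobians are comparable to $|\la\mu|^n$. Lemma \ref{contr} and Cauchy's estimates give
\begin{equation}\label{inv}
\|D\psi_w^{-1}\|\le C(\theta/|\la\mu|)^n,\qquad\|D^2\psi_w^{-1}\|\le C(\theta/|\la\mu|)^{3n}\theta^n .
\end{equation}

\medskip\noindent{\it Step 3). The conjugacy.} Let $\iota(x,y)=(x,0;y,0)$, so that $\Psi_i\circ\iota=\iota\circ\psi_i$. For $|w|=n$ and $i\in\{0,1\}$ put
$$g_{wi}=\Psi^h_w\circ\Psi^n_i\circ\iota-\Psi^h_w\circ\iota\circ\psi_i .$$
This map is holomorphic on $D^2$ and real on real points. By (\ref{close}) and (\ref{Dh}), it is bounded by $C\epsilon(\theta\nu)^n$.

Let $\eta$ be a smooth function with compact support in $\cO$ and equal to $1$ on $\cC_*$. Define $H_n=(\eta g_v)\circ\psi_v^{-1}$ on $\psi_v(\cO)$ for each word $v$ of length $n+1$, and $H_n=0$ elsewhere. By (\ref{inv}) and $|\la\mu|>0.015208$,
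\begin{align*}
\|H_n\|_{C^1}&\le C\epsilon\big(\theta^2\nu/|\la\mu|\big)^n\le C\epsilon\,(0.52)^n,\\
\|H_n\|_{C^2}&\le C\epsilon\big(\theta^5\nu/|\la\mu|^3\big)^n\le C\epsilon\,35^n .
\end{align*}
Since $0.52^{0.85}\cdot35^{0.15}<1$, interpolation shows that $\sum H_n$ converges in $C^{1+0.15}$, with norm $O(\epsilon)$. So $H=\iota+\sum_{n\ge0}H_n$ is an embedding for small $\epsilon$.

Fix an infinite word $w$, and let $\zeta_n=\psi_{w|n}^{-1}(\pi_*(w))\in\cC_*$. Then
$$H_n(\pi_*(w))=\Psi^h_{w|n+1}(\iota\zeta_{n+1})-\Psi^h_{w|n}(\iota\zeta_n).$$
The sum telescopes, and $H(\pi_*(w))=\pi_h(w)$. Thus $\pi_h$ is injective, $\cC_h$ is a Cantor set, and $H$ is the required conjugacy. \qed

\section{Maps with an invariant plane. Proof of Theorem \ref{four}}\label{plane}

Now $E=\R$ and $\gamma^2=2\la\mu$, so $|\gamma|<0.1745$. Put $m=(Z+W)/2$ and $d=W-Z$. An element of $\cH_0$ has the form $g=g_0+g_2+g_3$, with
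$$g_2=P(x,y)\,m^2+N(x,y)\,md+G(x,y)\,d^2 .$$
Here $P$ and $G$ are symmetric functions and $N$ is antisymmetric.

At $S_*+T_0$ the midpoint is $(z,\gamma m)$. It is nondegenerate, and $T_0^{(2)}=T_0/2$. As in Lemma \ref{Phi}, the map $\Phi$ is holomorphic near $(S_*+T_0,0)$ and fixes $S_*+T_0$. It preserves $\cH_0$, and the planar part of $\Phi(h,X)$ depends only on $\alpha$ and the planar part of $h$.

We have $D_X\Phi\,X=\alpha v_1+Md^2$. Define $\hat\cR$ by the normalization (\ref{norm}), centered at $S_*+T_0$, with
$$\Pi g=\ell(g_0)v_1+G(o)\,d^2 .$$
The planar part of $\hat\cR$ is $\cR_0$, and part $ii)$ of Lemma \ref{real} holds with the same proof.

\medskip\noindent{\it Proof of part $i)$.} The variation of $\kappa_S$ contributes a multiple of $d^2$ to the normal part, and $1-\Pi$ removes it. So the derivative is block diagonal. The degree $0$ block is that of Proposition \ref{spectrum}. The other blocks are those of $(1-\Pi)\cA$, where now
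$$\cA g=(\la\mu)^{-1}\big(g(\la x,\gamma Z;z,\gamma m)+g(z,\gamma m;\la y,\gamma W)\big).$$
By the Schwarz lemma, the norm of $\cA$ on the terms $g_3$ is at most $2|\gamma|^3/|\la\mu|=4|\gamma|<0.7$.

In degree $2$, the two summands replace $(m,d)$ by $\gamma(m\mp d/4,\,d/2)$. Hence $\cA$ acts by
\begin{align*}
P&\mapsto2LP,\\
N&\mapsto LN+(P\circ\psi_1-P\circ\psi_0),\\
G&\mapsto\tfrac12LG+\tfrac14(N\circ\psi_1-N\circ\psi_0)+\tfrac18LP .
\end{align*}
This system is triangular. We have $L1=2$. By Lemma \ref{transl}, the first diagonal block has the simple eigenvalue $4$, and the rest of its spectrum has modulus less than $0.27$. By Lemma \ref{contr}, the second has spectral radius at most $1/2$. The projection $1-\Pi$ reduces the third modulo constants, so its spectral radius is less than $0.07$.

A direct computation of the midpoint gives
$$T_w^{(2)}=\tfrac12\big(1-\tan^2(\sqrt w/2)\big)\,T_{4w}.$$
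The coefficient of $d^2$ in $T_w$ is $1/2$ for all $w$. Hence $\hat\cR[S+T_w]=\cR_0[S]+T_{4w}$, which identifies the unstable manifold.

\medskip\noindent{\it Proof of part $ii)$.} The actions whose planar part lies in the local stable manifold of $\cR_0$ form a forward invariant holomorphic hypersurface. The restriction of $\hat\cR$ to it has the single unstable eigenvalue $4$. Its curve in Lemma \ref{scaling} is $S_*+T_w$.

The family $U_a+T_e$ meets this hypersurface transversally along $S_*+T_e$, and that curve is transversal to the stable manifold. Both properties persist for nearby families. Now apply Lemma \ref{scaling}. The numbers $e_\infty$ and $c$ are real, as in Section \ref{univ}.

\medskip\noindent{\it Proof of part $iii)$.} The planar parts of $\hat\cR^n[h_{a(e),e}]$ converge to $S_*$ uniformly in $e$, so $O$ persists for them when $n$ is large. Inserting midpoints gives the $2^nj$-periodic orbit.

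Along an orbit in the invariant plane, the linearization of (\ref{EL}) splits into a planar and a normal equation. The trace of the normal monodromy is unchanged by rescaling and by elimination of midpoints.

Given a bounded set of values of $w$, fix $k$ so large that part $ii)$ applies to $w4^{-k}$. At $e=e_\infty+cw4^{-n}$, the actions $\hat\cR^{n-k}[h_{a(e),e}]$ converge to $S_*+T_{w4^{-k}}$. At this level the orbit has the fixed period $2^kj$. Therefore
$$\Delta_n(e)\to2\cos\big(2^kj\sqrt{w4^{-k}}\big)=2\cos(j\sqrt w),$$
uniformly on the given set. \qed

\end{document}
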